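\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\G{\mathbf G}
\newcommand\T{\mathbf T}
\newcommand\M{\mathbf M}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\one{\mathbf 1}
\newcommand\Po{\mathrm{Po}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\eps{\varepsilon}
\newcommand\whp{w.h.p.}

\begin{document}

\title{The core inside the mantle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mark the vertices of the random graph $\G(n,d/n)$ according to whether they lie in the $k$-core.
Coja-Oghlan, Cooley, Kang and Skubch proved that, for $k\geq3$ and $d$ above the $k$-core threshold, the marked graph converges locally to a projection of a five-type branching process.
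We give a short proof of their theorem that assumes no earlier result about cores, not even the theorem of Pittel, Spencer and Wormald.
Its only input from random graph theory is the local convergence of the unmarked graph.
\end{abstract}

\section{Introduction}

\noindent{\em Fix a real number $d>0$ and an integer $k\geq3$.
We write $\G$ for the binomial random graph on $[n]=\{1,\ldots,n\}$ with edge probability $d/n$.
An event occurs `\whp' if it has probability $1-o(1)$ as $n\to\infty$.}

\subsection{Background and motivation}
The \emph{$k$-core} $\cC(G)$ of a graph $G$ is the union of the vertex sets of all its subgraphs of minimum degree at least $k$.
The remaining vertices form the \emph{mantle}.
Pittel, Spencer and Wormald~\cite{PSW} showed that $\G$ acquires a core of linear size when $d$ passes
\[
d_k=\inf_{\lambda>0}\frac{\lambda}{\pr[\Po(\lambda)\geq k-1]},
\]
and they computed that size.
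Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS} then determined how core and mantle are interwoven near a typical vertex.

Any proof of their result has to overcome two obstacles.
First, the core is not a local object: removing one edge from a large connected $k$-regular graph destroys the whole core while changing almost no neighbourhood.
Second, even on a tree, membership of the core depends on the ancestors of a vertex as well as on its descendants, so it is not evident that a branching process can generate the marks.
The purpose of this note is to deal with each obstacle by a short, direct argument.

\subsection{Results}\label{sec:results}
Let $\sigma_G:V(G)\to\{0,1\}$ be the indicator function of $\cC(G)$.
For a vertex $v$ and a marking $\sigma:V(G)\to\{0,1\}$, write $\partial^s[G,v,\sigma]$ for the isomorphism class of the marked subgraph induced by the vertices within distance $s$ of $v$, rooted at $v$.

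We recall the branching process of~\cite{CCKS}.
Its types are $000$, $001$, $010$, $110$ and $111$, and it has a parameter $p\in(0,1)$.
With $N$ a $\Po(dp)$ variable, put
\begin{align*}
q&=\pr[N=k-1\mid N\geq k-1],& \bar q&=\pr[N=k-2\mid N\leq k-2],& y&=qx_{010}+(1-q)x_{110},\\
F_{\leq j}(x)&=\Erw[x^N\mid N\leq j],& F_{\geq j}(x)&=\Erw[x^N\mid N\geq j],& H(x)&=\exp(d(1-p)(x-1)).
\end{align*}
The root receives type $000$, $010$ or $110$ with probability $1-p$, $pq$ or $p(1-q)$, respectively.
A vertex of type $z$ has offspring with probability generating function $g_z$, in which the variable $x_{z'}$ counts children of type $z'$:\footnote{The 2015 preprint of~\cite{CCKS} prints $H$ without its normalising factor $\exp(-d(1-p))$. The intended law, and the one used in the proof there, is $\Po(d(1-p))$.}
\begin{equation}\label{eq:g}
\begin{aligned}
g_{000}&=H(x_{000})\,F_{\leq k-2}(y),\\
g_{001}&=\bar q\,H(x_{001})\,y^{k-2}+(1-\bar q)\,H(x_{000})\,F_{\leq k-3}(y),\\
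g_{010}&=H(x_{001})\,y^{k-1},\\
g_{110}&=H(x_{001})\,F_{\geq k}(x_{111}),\\
g_{111}&=H(x_{001})\,F_{\geq k-1}(x_{111}).
\end{aligned}
\end{equation}
Keeping only the first bit of each type, we obtain a random rooted $\{0,1\}$-marked tree $\T(d,k,p)$.

\begin{theorem}[\cite{CCKS}]\label{thm:main}
Let $k\geq3$ and $d>d_k$, and let $p^*$ be the largest fixed point of $\phi(x)=\pr[\Po(dx)\geq k-1]$.
For every $s\geq0$ and every rooted $\{0,1\}$-marked graph $\tau$,
\[
\frac1n\sum_{v\in[n]}\one\{\partial^s[\G,v,\sigma_{\G}]=\partial^s[\tau]\}
\longrightarrow\pr\big[\partial^s[\T(d,k,p^*)]=\partial^s[\tau]\big]\qquad\text{in probability.}
\]
\end{theorem}

There is an equivalent formulation in terms of measures.
Let $\cG$ be the space of isomorphism classes of connected, locally finite, rooted $\{0,1\}$-marked graphs, with the topology generated by the \emph{cylinders} $\{\Gamma:\partial^s\Gamma=\partial^s[\tau]\}$.
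Let $\lambda_{\G}$ be the empirical distribution on $\cG$ of the $n$ marked graphs obtained by rooting $(\G,\sigma_{\G})$ at a vertex and keeping the component of that vertex.
Let $\vartheta$ be the law of $\T(d,k,p^*)$.
Spaces of probability measures carry the weak topology.

\begin{theorem}[\cite{CCKS}]\label{thm:lwc}
For $k\geq3$ and $d>d_k$, the law of the random measure $\lambda_{\G}$ converges to the point mass at $\vartheta$.
\end{theorem}

\subsection{Related work}
The proof in~\cite{CCKS} takes the size of the core from~\cite{PSW}.
It approximates the core by finitely many rounds of the message passing algorithm Warning Propagation.
It then reaches the five-type process through a chain of auxiliary trees: one with random boundary messages, a two-type process, and a decorated version of the latter.
Skubch~\cite{Skubch} extended this strategy to hypergraphs.
Cooley, Lee and Ravelomanana~\cite{CLR} proved a general theorem on the rapid convergence of Warning Propagation, by way of an auxiliary random graph model and a subcriticality argument.

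The size of the core has been rederived several times, for instance by Molloy~\cite{Molloy}, Kim~\cite{Kim}, Riordan~\cite{Riordan} and Janson and Luczak~\cite{JL}.
Of these proofs, \cite{JL} is the simplest we know.
Our lower bound on the core is a reduced form of it: pairing half-edges by exponential clocks is the idea of Janson and Luczak, and Kim's cut-off line algorithm is closely related.

Two further ingredients are borrowed.
One is the squeezing of the core between a lower bound on its size and a locally defined superset.
This is used in~\cite{CCKS}, and Dhara, Pandey and Schulman~\cite{DPS} recently formulated it for general deletion processes on locally convergent graphs.
The other is the description of the core of a tree by infinite $(k-1)$-ary subtrees, which underlies the heuristic of~\cite{PSW} and the proof of~\cite{Riordan}.
The probability that such a subtree exists goes back to Pakes and Dekking~\cite{PD}.
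The five types and the meaning of their bits are those of~\cite{CCKS}.
We prove all of these ingredients in the form in which we need them.

\subsection{Techniques and outline}
We show that the local limit is the Poisson Galton--Watson tree \emph{marked by its own core} (Section~\ref{sec:core}), and then that this marked tree is $\T(d,k,p^*)$ (Section~\ref{sec:bp}).
The savings come from two observations.

First, only a lower bound on the size of the core is needed, and for this it suffices to inspect the clocks of~\cite{JL} at a single time.
They then single out a set $K$ of vertices, and a pigeonhole argument places $K$ inside the core.
We never follow the trajectory of the peeling process or locate the time at which it stops.
So we need no uniform laws of large numbers and no results on graphs with given degrees.

Second, the types can be defined directly on the infinite tree.
Once its last bit is known, the type of a vertex merely records the range in which one Poisson variable lies.
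The branching property and all five generating functions then follow from one application of Poisson thinning.
This replaces the time-dependent messages, the boundary conditions, the auxiliary trees and the limits between them in~\cite{CCKS}.

A reader content to quote~\cite{PSW}, as is done in~\cite{CCKS}, may skip Section~\ref{sec:large}.

\section{Preliminaries}

\subsection{Notation}
All graphs are locally finite.
We write $\partial^s[G,v]$ for the unmarked version of $\partial^s[G,v,\sigma]$.
In a rooted tree $T$, the subtree formed by $v$ and its descendants is $T_v$.
An \emph{infinite $(k-1)$-ary tree} is a rooted tree in which each vertex has exactly $k-1$ children.
Finally, $\T$ is the Galton--Watson tree with offspring distribution $\Po(d)$, and $o$ is its root.

\subsection{Local weak convergence}
We use the following textbook fact about the unmarked graph~\cite[Theorem~2.18]{Hofstad}.

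\begin{theorem}\label{thm:GW}
For every $s\geq0$ and every set $\mathcal A$ of isomorphism classes of finite rooted graphs, the fraction of vertices $v$ with $\partial^s[\G,v]\in\mathcal A$ converges in probability to $\pr[\partial^s[\T,o]\in\mathcal A]$.
\end{theorem}

\noindent
The theorem is often stated for a single class.
The general case follows because finitely many classes carry all but an arbitrarily small part of the law of $\partial^s[\T,o]$.

We also use the bounded differences inequality~\cite{McD}: if a function $f$ of $\ell$ independent variables changes by at most $c$ when one of them is altered, then $\pr[|f-\Erw f|\geq u]\leq2\exp(-2u^2/(\ell c^2))$ for all $u>0$.

\subsection{The $k$-core threshold}
The hypothesis $d>d_k$ enters only through the next lemma.

\begin{lemma}\label{lem:fix}
If $d>d_k$, then $0<p^*<1$, and $\phi(x)>x$ for all $x<p^*$ sufficiently close to $p^*$.
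\end{lemma}
\begin{proof}
Since $\phi'(x)=d\,\pr[\Po(dx)=k-2]$, the function $\phi$ is convex on $[0,c]$ and concave on $[c,\infty)$, where $c=(k-2)/d$.
As $d>d_k$, some $x_0>0$ satisfies $\phi(x_0)>x_0$.
If $x_0<c$, then convexity and $\phi(0)=0$ give $\phi(c)>c$, so we may assume that $x_0\geq c$.
Since $\phi<1$, the intermediate value theorem yields $x_0<p^*<1$.
On $[x_0,p^*]$ the function $\phi(x)-x$ is concave, positive at $x_0$ and zero at $p^*$.
Hence it is positive on $[x_0,p^*)$.
\end{proof}

\noindent
{\bf\em For the rest of the paper $d>d_k$, and we set $\psi=\pr[\Po(dp^*)\geq k]$.}

\section{Peeling and the $k$-core}\label{sec:core}

\noindent
In this section we show that taking the core commutes with passing to the local limit.

\begin{proposition}\label{prop:local}
For all $s$ and $\tau$, the fraction of vertices $v$ with $\partial^s[\G,v,\sigma_{\G}]=\partial^s[\tau]$ converges in probability to $\pr[\partial^s[\T,o,\sigma_{\T}]=\partial^s[\tau]]$.
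\end{proposition}

\subsection{The core is large}\label{sec:large}
The only global argument in the paper is the proof of the following lemma.

\begin{lemma}\label{lem:large}
For every $\eps>0$, \whp\ $|\cC(\G)|\geq(\psi-\eps)n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fix} we can fix $x,r\in(0,1)$ with
\[
\pr[\Po(dx)\geq k]>\psi-\eps\qquad\text{and}\qquad x^2<r<x\phi(x).
\]
Conditioning on the number of edges, we may replace $\G$ by the uniform random graph $\G(n,m)$, where $m=m(n)$ is an arbitrary sequence with $2m/n\to d$.

\smallskip\noindent\emph{Building the graph.}
Take $2m$ numbered half-edges.
Give each a uniformly random endpoint in $[n]$ and an exponential \emph{clock} of mean $1$, all independently.
Call an unpaired half-edge \emph{light} if its endpoint currently carries fewer than $k$ unpaired half-edges.
Now pair up the half-edges by repeating the following step $m$ times.
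\begin{quote}
The \emph{proposer} is the first light half-edge or, if there is none, the first unpaired half-edge.
Pair it with the \emph{responder}, which is the one with the smallest clock among the other unpaired half-edges.
\end{quote}
Condition on the endpoints, the pairs formed so far and the clocks of past responders.
This determines the next proposer.
All that it reveals about the clocks of the unpaired half-edges is that they exceed the last responder's clock (taken to be $0$ at the start).
Suppose that $2i$ half-edges are unpaired.
By memorylessness, the next responder is uniform among the $2i-1$ candidates, and its clock exceeds the last responder's by an independent exponential variable of rate $2i-1$.

In particular, the final pairing is uniform and independent of the endpoints.
The resulting multigraph $\M$ therefore consists of $m$ independent edges, each with two independent uniform endpoints.
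It is simple with probability
\[
\prod_{i=0}^{m-1}\Big(1-\frac{n+2i}{n^2}\Big)\geq e^{-d(d+1)/2}-o(1),
\]
and given that it is simple, it is distributed as $\G(n,m)$.
So it suffices to find a set $K$ such that \whp\ $|K|\geq(\psi-\eps)n$ and $K$ lies in a subgraph of $\M$ of minimum degree at least $k$.

\smallskip\noindent\emph{Two estimates.}
Call a half-edge \emph{late} if its clock exceeds $\ln(1/x)$, which happens with probability $x$.
Let $K$ be the set of vertices that carry at least $k$ late half-edges.
Call the late half-edges at vertices of $K$ \emph{protected}, and let $Z$ be their number.
Then
\begin{align*}
\Erw|K|&=n\,\pr[\Bin(2m,x/n)\geq k]\sim n\,\pr[\Po(dx)\geq k],\\
\Erw Z&=2mx\,\pr[\Bin(2m-1,x/n)\geq k-1]\sim2m\,x\phi(x).
\end{align*}
Altering the endpoint and clock of one half-edge changes $|K|$ and $Z$ by at most $k$.
By the bounded differences inequality, \whp
\begin{equation}\label{eq:many}
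|K|\geq(\psi-\eps)n\qquad\text{and}\qquad Z>2rm.
\end{equation}
Next, let $J=m-\lfloor rm\rfloor$.
The clock of the $J$th responder is a sum of independent exponential variables of rates $2i-1$, for $rm<i\leq m$.
Its mean tends to $\frac12\ln(1/r)<\ln(1/x)$, and its variance is $O(1/n)$.
The responders' clocks increase from step to step, so Chebyshev's inequality shows that \whp
\begin{equation}\label{eq:early}
\text{none of the first $J$ responders is late.}
\end{equation}

\smallskip\noindent\emph{The pigeonhole argument.}
Assume \eqref{eq:many} and \eqref{eq:early}.
After $J$ steps at most $2rm<Z$ half-edges are unpaired, so one of these steps pairs a protected half-edge.
Consider the start of the first such step.
All protected half-edges are still unpaired, so none of them is light.
By \eqref{eq:early} the protected half-edge about to be paired is the proposer.
Since the proposer is not light, there is no light half-edge at all.
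The half-edges that are unpaired at this moment will be paired among themselves.
They therefore form a subgraph of $\M$ of minimum degree at least $k$, and this subgraph contains $K$.
\end{proof}

\subsection{The core of a tree}
Let $T$ be a tree with root $o$.
Call a vertex $v$ \emph{fertile} if $T_v$ contains an infinite $(k-1)$-ary tree rooted at $v$, and \emph{barren} otherwise.
Let $a_v$ be the indicator that $v$ is fertile, and let $N_v$ be the number of fertile children of $v$.
For $v\neq o$, let $b_v$ be the indicator that $T-T_v$ contains an infinite $(k-1)$-ary tree rooted at the parent of $v$.
Set $b_o=0$.

\begin{lemma}\label{lem:rules}
For every vertex $v$ and every child $w$ of $v$,
\begin{equation}\label{eq:rules}
a_v=\one\{N_v\geq k-1\},\qquad
\sigma_T(v)=\one\{N_v+b_v\geq k\},\qquad
b_w=\one\{N_v+b_v-a_w\geq k-1\}.
\end{equation}
\end{lemma}
\begin{proof}
The sum $N_v+b_v$ counts the neighbours of $v$ that root an infinite $(k-1)$-ary tree in $T-v$.
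The first and third identities are immediate from this.
If there are $k$ such neighbours, then $v$ and their trees form a $k$-regular subgraph, so $v\in\cC(T)$.
Conversely, if $v\in\cC(T)$, choose $k$ neighbours of $v$ in the core, then $k-1$ further neighbours in the core of each of these, and so on.
As $T$ has no cycles, this produces the $k$ required trees.
\end{proof}

\begin{lemma}\label{lem:root}
The root of $\T$ is fertile with probability $p^*$.
Its numbers of fertile and barren children are independent, with laws $\Po(dp^*)$ and $\Po(d(1-p^*))$.
Consequently $\pr[o\in\cC(\T)]=\psi$.
\end{lemma}
\begin{proof}
Let $p_t$ be the probability that $o$ is the root of a complete $(k-1)$-ary subtree of height $t$.
Then $p_0=1$, and $p_{t+1}=\phi(p_t)$ by Poisson thinning.
As $\phi$ is continuous and increasing, $p_t$ decreases to the largest fixed point $p^*$.
By K\H onig's lemma, this limit is the probability that $o$ is fertile.
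The second assertion is Poisson thinning again, and the third follows from \eqref{eq:rules}.
\end{proof}

\subsection{From random graphs to trees}
For a graph $G$, let $\cC_0(G)=V(G)$, and let $\cC_{t+1}(G)$ be the set of vertices with at least $k$ neighbours in $\cC_t(G)$.
By induction, these sets decrease and contain $\cC(G)$, and $\partial^t[G,v]$ determines whether $v\in\cC_t(G)$.
Their intersection is $\cC(G)$, because by local finiteness every vertex in the intersection has at least $k$ neighbours in it.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $X$ be the fraction and $\xi$ the probability in the statement.
Define $X_t$ and $\xi_t$ in the same way, with marks indicating $\cC_t$ instead of $\cC$.
Fix $\eps>0$.
Call a vertex \emph{crowded} if more than $L$ vertices lie within distance $2s$ of it, where $L$ is so large that the root of $\T$ is crowded with probability less than $\eps$.
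Since $\cC_t(\T)$ decreases to $\cC(\T)$ and balls are finite, Lemma~\ref{lem:root} allows us to fix $t$ with
\[
|\xi_t-\xi|<\eps\qquad\text{and}\qquad\pr[o\in\cC_t(\T)]<\psi+\eps/L.
\]
By Theorem~\ref{thm:GW}, \whp\ $|X_t-\xi_t|<\eps$, at most $\eps n$ vertices of $\G$ are crowded, and $|\cC_t(\G)|\leq(\psi+\eps/L)n$.
Together with Lemma~\ref{lem:large}, the last bound shows that \whp\ the two markings of $\G$ differ on at most $2\eps n/L$ vertices.

Each of these is within distance $s$ of at most $L$ uncrowded vertices, because the latter all lie within distance $2s$ of one another.
So the two markings agree on the ball of radius $s$ around all but $3\eps n$ vertices.
Thus \whp\ $|X-X_t|\leq3\eps$, and hence $|X-\xi|\leq5\eps$.
\end{proof}

\section{The branching process}\label{sec:bp}

\noindent
It remains to identify the limit.
Throughout this section the functions in \eqref{eq:g} are taken at $p=p^*$.

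\begin{proposition}\label{prop:tree}
The marked tree $(\T,o,\sigma_{\T})$ has the same law as $\T(d,k,p^*)$, up to isomorphism.
\end{proposition}

\subsection{Reading off the types}
Define the \emph{type} of a vertex $v$ of $\T$ to be the word $\sigma_{\T}(v)\,a_v\,b_v$.
By the first two identities in \eqref{eq:rules}, the type specifies exactly the bit $b_v$ and a range for $N_v$:
\[
\begin{array}{c|ccc|cc}
\text{type }z&000&010&110&001&111\\ \hline
b_v&0&0&0&1&1\\
\text{range of }N_v&\leq k-2&=k-1&\geq k&\leq k-2&\geq k-1
\end{array}
\]
Let $Q_z$ be the law of $\T$ conditioned on $N_o$ lying in the range listed under $z$.

\begin{lemma}\label{lem:step}
Draw a tree from $Q_z$, let its root $v$ have the bit $b_v$ listed under $z$, and compute the types of the children of $v$ from \eqref{eq:rules}.
Then the numbers of children of each type have generating function $g_z$.
Given the children and their types, the trees hanging from them are independent, and a child of type $z'$ carries a tree with law $Q_{z'}$.
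\end{lemma}
\begin{proof}
Reveal the children of $v$ and which of them are fertile.
By Lemma~\ref{lem:root}, $N_v$ is a $\Po(dp^*)$ variable conditioned on its range, and the number of barren children is an independent $\Po(d(1-p^*))$ variable.
Given what has been revealed, the children's trees are independent copies of $\T$, each conditioned only on its root being fertile, or on its root being barren.

By \eqref{eq:rules} we now know $a_w$ and $b_w$ for every child $w$.
This fixes the type of $w$ unless $a_w=1$ and $b_w=0$.
In that case we also reveal whether $N_w=k-1$ or $N_w\geq k$.
These events concern the tree below $w$ alone, and they have probabilities $q$ and $1-q$.
We have now revealed precisely the children and their types.
Their trees remain independent, each conditioned on the range belonging to its type.
This proves the second assertion.

The third identity in \eqref{eq:rules} gives the types of the children, and hence their generating function conditional on $N_v$:
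\[
\begin{array}{c|c|c|c}
N_v+b_v&\text{barren children}&\text{fertile children}&\text{generating function}\\ \hline
\leq k-2&000&010\text{ or }110&H(x_{000})\,y^{N_v}\\
=k-1&001&010\text{ or }110&H(x_{001})\,y^{N_v}\\
\geq k&001&111&H(x_{001})\,x_{111}^{N_v}
\end{array}
\]
Type $000$ always falls in the first row, type $010$ in the second, and types $110$ and $111$ in the third.
Type $001$ falls in the second row if $N_v=k-2$, which has probability $\bar q$, and in the first row otherwise.
Averaging over $N_v$ gives \eqref{eq:g}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We have $b_o=0$, the variable $N_o$ has law $\Po(dp^*)$, and $\pr[N_o\geq k-1]=p^*$.
So the root has type $000$, $010$ or $110$ with probability $1-p^*$, $p^*q$ or $p^*(1-q)$.
Given that its type is $z$, the tree has law $Q_z$.

Suppose inductively that, given generations $0,\ldots,s$ and their types, the trees $\T_v$ hanging from generation $s$ are independent, with $\T_v$ having law $Q_z$ when $v$ has type $z$.
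By \eqref{eq:rules}, the types within $\T_v$ depend only on $\T_v$ and $b_v$.
We may therefore apply Lemma~\ref{lem:step} to each such $v$ separately.
It shows that the vertices of generation $s$ reproduce independently according to \eqref{eq:g}, and that the inductive hypothesis holds for $s+1$.
Thus $\T$ with its types is the five-type process of Section~\ref{sec:results}, and the first bit of the type is $\sigma_{\T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:local} and~\ref{prop:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwc}]
The cylinders form a countable base of $\cG$, and any two of them are nested or disjoint.
Hence convergence of probability measures on every cylinder implies weak convergence~\cite[Theorem~2.2]{Billingsley}.
Theorem~\ref{thm:main} says that $\lambda_{\G}(U)\to\vartheta(U)$ in probability for each of the countably many cylinders $U$.
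So $\lambda_{\G}\to\vartheta$ in probability, which is the assertion.
\end{proof}

\end{document}
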